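\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
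\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Difference equations on curves under specialization]{Galois Groups of Difference Equations on Curves under Specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of linear difference equations over the function field of a curve with an endomorphism of infinite order. These include shift, $q$-difference, elliptic and Mahler equations, and both the curve and the endomorphism may vary with the parameters. Away from finitely many resonance conditions, we compute the codimension of the Galois group of a specialized equation in the specialization of the generic group, and we give a necessary and sufficient condition for the two groups to agree. They agree on a Zariski dense set and, for families over $\bP^d_{\bar\bQ}$, at a set of rational points of density one. This extends and sharpens Feng's theorem for the shift.

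As an application, we show that a linear algebraic group is a difference Galois group over such a field if and only if its group of components is one. This solves the inverse problem for $q$-difference, elliptic and Mahler equations.
\end{abstract}

\maketitle

\section{Introduction}

When the parameters of a linear differential or difference equation are specialized, its Galois group may drop. For differential equations, Hrushovski \cite{Hr} and Feng and Wibmer \cite{FW} proved that there are many specializations for which it does not. Feng \cite{F1} proved the corresponding theorem for the shift $x\mapsto x+1$ on the field of rational functions. The group is preserved wherever certain finitely generated additive and multiplicative groups of algebraic functions of the parameters specialize injectively, and this happens on a Zariski dense set. For $q$-difference equations the specialization of the generic group is known to be an upper bound (see \cite{DH}), but we know of no analogue of Feng's theorem for any operator other than the shift. In this paper we prove a specialization theorem over every difference function field of one variable, in a form that is also sharper for the shift. An example shows what to expect.

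\begin{example}\label{ex:first}
Let $\sigma(x)=x+1$. The system
\[
\sigma(y)=ty,\qquad \sigma(w)=w+\frac1x-\frac1{x+t}
\]
has Galois group $\Gm\times\Ga$ over $\overline{\mathbb{C}(t)}(x)$. At $t=c\neq0$, the factor $\Ga$ is lost exactly when $c\in\bZ$, and the factor $\Gm$ becomes finite exactly when $c$ is a root of unity. To keep $c$ away from $\bZ$ in the manner of \cite{F1}, one asks for injectivity on $\bZ+\bZ t$. This discards every rational $c$, although the group is preserved for all $c\in\bQ\setminus\bZ$.
\end{example}

Let $k$ be an algebraically closed field of characteristic zero. A \emph{difference curve} over $k$ is a smooth irreducible projective curve $C$ with a nonconstant endomorphism $\phi$ of infinite order. We put $\sigma=\phi^*$ on $k(C)$. Up to isomorphism there are four types:
\begin{itemize}
\item[(S)] $C=\bP^1$ and $\phi(x)=x+1$;
\item[(Q)] $C=\bP^1$ and $\phi(x)=qx$, where $q$ is not a root of unity;
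\item[(E)] $C$ is an elliptic curve and $\phi$ is translation by a point of infinite order;
\item[(M)] $\deg\phi\geq2$ and $C$ has genus $0$ or $1$, as for the Mahler map $x\mapsto x^e$.
\end{itemize}

Let $\bX$ be an irreducible affine variety over $k$ and $K=\overline{k(\bX)}$. Let $(C,\phi)$ be a difference curve over $K$, and let $G\subset\GL_n(K)$ be the Galois group over $K(C)$ of
\begin{equation}\label{eq:main}
\sigma(Y)=AY,\qquad A\in\GL_n(K(C)).
\end{equation}
To \emph{refine} $\bX$ is to replace $k[\bX]$ by a finitely generated $k[\bX]$-subalgebra of $K$. The image of a refinement contains a dense open subset of $\bX$. After refining, each $c\in\bX$ gives specializations $C_c,\phi_c,A_c,G_c$. If $\phi_c$ has infinite order, the Galois group $H_c$ of $\sigma(Y)=A_cY$ over $k(C_c)$ is a subgroup of $G_c$, well defined up to conjugacy (Section~\ref{sec:groups}). We call $c$ \emph{good} if $\phi_c$ has infinite order and $H_c=G_c$. Elements of an abelian group are called \emph{independent} if they are linearly independent over $\bZ$. Our main result is the following.

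\begin{theorem}\label{th:main}
After refining $\bX$, there exist the following data.
\begin{itemize}
\item[(a)] In types {\rm(S), (Q), (E)}: a group scheme $T$ over $\bX$, which is respectively $\Ga$, $\Gm$ or an elliptic scheme, a section $\tau$ of infinite order, equal to $1$ in type {\rm(S)}, and sections $b_1,\dots,b_r\notin\bZ\tau$.
\item[(b)] A group scheme $J$ over $\bX$ and independent sections $u_1,\dots,u_s$ of $J$. Here $J=\Gm$, except in type {\rm(E)}, where $J$ is an extension of an elliptic scheme by $\Gm$.
\end{itemize}
Call $c\in\bX$ \emph{nonresonant} if $\tau(c)$ has infinite order and $b_i(c)\notin\bZ\tau(c)$ for all $i$. In type {\rm(M)}, call every $c$ nonresonant. Then for every nonresonant $c$ the map $\phi_c$ has infinite order, and
\begin{enumerate}
\item $H_c$ contains all unipotent elements of $G_c$;
\item $\dim G_c-\dim H_c=s-\rank\langle u_1(c),\dots,u_s(c)\rangle$;
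\item $c$ is good if and only if $u_1(c),\dots,u_s(c)$ are independent.
\end{enumerate}
If $G^\circ$ has no nontrivial character, then every nonresonant point is good.
\end{theorem}

Thus in type (M), if $G^\circ$ has no nontrivial character, the Galois group is preserved on a Zariski open set. In type (S) the theorem implies that of \cite{F1}, and it replaces injectivity on an additive group by finitely many conditions $b_i(c)\notin\bZ$. Example~\ref{ex:sharp} shows that all conditions of this shape occur. The weaker conditions leave room for rational points, and we obtain an analogue of Hilbert's irreducibility theorem.

\begin{theorem}\label{th:size}
\begin{enumerate}
\item The good points are Zariski dense.
\item Let $k=\bar\bQ$, and let the parameter space before refinement be open in $\bP^d$. The number of points of $\bP^d(\bQ)$ of height at most $h$ that do not lie under a good point is bounded as follows, for some constant $\kappa$:
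\[
\begin{array}{l|ll}
 & d=1 & d\geq2\\ \hline
\text{\rm type (S)} & O(h) & O(h^{d+1/2}\log h)\\
\text{\rm types (Q), (E), (M)} & O((\log h)^\kappa) & O(h^d(\log h)^\kappa).
\end{array}
\]
\end{enumerate}
\end{theorem}

The total number of points of height at most $h$ has order $h^{d+1}$, so the exceptions have density zero. The bound $O(h)$ is attained in Example~\ref{ex:first}. Part (2) has no differential counterpart, since the group of $y'=(t/x)y$ drops at every rational $t$.

Theorem~\ref{th:size} applies to the inverse problem. For the shift, van der Put and Singer \cite{PS} conjectured that $G$ is a Galois group if and only if $G/G^\circ$ is cyclic. This was reduced to $k=\mathbb{C}$ in \cite{F1} and recently proved in \cite{F2}. For $q$-difference equations over $\mathbb{C}(x)$, Etingof \cite{Et} realized each connected group for suitable $q$, and Ramis and Sauloy \cite{RS} realized the connected reductive groups for all $|q|\neq1$. We settle the problem for all difference curves.

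\begin{theorem}\label{th:inverse}
Let $(C,\phi)$ be a difference curve over $k$. A linear algebraic group $G$ over $k$ is a difference Galois group over $k(C)$ if and only if $G/G^\circ$ is one. Explicitly, the condition is that $G/G^\circ$ be
\begin{itemize}
\item cyclic, in type {\rm(S)};
\item abelian and generated by two elements, in type {\rm(Q)};
\item abelian and generated by three elements, in type {\rm(E)};
\item generated by two elements $a,b$ with $bab^{-1}=a^e$, for $\phi(x)=x^e$, $e\geq2$.
\end{itemize}
\end{theorem}

The first item is the theorem of \cite{F2}. We prove more generally that every embedding problem with connected kernel has a proper solution (Theorem~\ref{th:embedding}).

The division of the proof of Theorem~\ref{th:main} into a part of bounded degree and a toric part is taken from \cite{Hr} and \cite{F1}. We handle the first part by one degree bound for invariant lines, and we compute the second part exactly. Two questions remain open. We do not determine $H_c$ at resonant points. We also do not know whether Theorem~\ref{th:size}(1) holds over difference fields of transcendence degree greater than one, since our degree bound uses the geometry of curves.

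The paper is organized as follows. Section~\ref{sec:inj} concerns the points where a finitely generated group of sections specializes injectively. Section~\ref{sec:groups} collects what we need about groups and torsors. Section~\ref{sec:eq} treats invariant lines and equations of order one. Theorems~\ref{th:main} and~\ref{th:size} are proved in Section~\ref{sec:galois}, and Theorem~\ref{th:inverse} in Section~\ref{sec:app}.

\medskip
\noindent{\bf Notations}: Points of $\bX$ are $k$-points. A subscript $c$, or an argument $(c)$, denotes specialization at $c$.

\smallskip
\begin{center}
\begin{tabular}{ll}
$G^\circ$ & the identity component of $G$\\
$Z^\sigma$ & the $F$-variety $Z$ with $\sigma$ applied to its coefficients\\
$A_{[j]}$ & $\sigma^{j-1}(A)\cdots\sigma(A)A$, with $A_{[0]}=1$\\
$a^m$ & $a_1^{m_1}\cdots a_\nu^{m_\nu}$, for $a\in(F^*)^\nu$ and $m\in\bZ^\nu$\\
$\Lambda(a)$ & $\{m\in\bZ^\nu\mid a^m=\sigma(y)/y\text{ for some }y\in F^*\}$
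\end{tabular}
\end{center}
\smallskip
Here $F$ is the function field of the difference curve under consideration.

\section{Injective specializations}\label{sec:inj}

Let $\cG$ be a smooth separated commutative group scheme of finite type over $\bX$, and let $\Gamma\subset\cG(\bX)$ be a finitely generated subgroup. Put
\[
\cB(\bX,\Gamma)=\{c\in\bX\mid \Gamma\to\cG_c(k)\text{ is injective}\}.
\]
The next result goes back to N\'eron, and versions of it appear in \cite[\S2]{F1} and \cite[\S2]{FW}. We need it for all $\cG$, so we include a proof. The $p$-adic approach is that of Maulik and Poonen \cite{MP}.

\begin{proposition}\label{prop:dense}
The set $\cB(\bX,\Gamma)$ is Zariski dense in $\bX$.
\end{proposition}

\begin{proof}
Since we may shrink $\bX$, it suffices to find one point. After shrinking, no nonzero torsion element of $\Gamma$ vanishes anywhere, $\Lie\cG$ is free of some rank $e$, and there are an \'etale map $t:\bX\to\mathbb{A}^d$ and a point $c_0$ with $t(c_0)=0$. These data have a model $\mathcal X$ over a finitely generated subring $R\subset k$, with $R[\mathcal X]\subset k[\bX]$. By Cassels' theorem \cite{Ca}, $R$ embeds in $\bZ_p$ for some prime $p$.

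Let $\cO$ be the $p$-adic completion of $\bZ_p[z_1,\dots,z_d]$. Hensel's lemma gives $\iota\in\mathcal X(\cO)$ with $t(\iota)=p^2z$ and $\iota\equiv c_0\pmod{p^2}$. The map $R[\mathcal X]\to\cO$ is injective, because it is injective on $R[t]$ and $R[\mathcal X]$ is a domain algebraic over $R[t]$. Hence $\Gamma$ embeds in $\cG(\cO)$. Its image in $\cG(\cO/p^2)$ comes from the finite group $\cG_{c_0}(\bZ/p^2)$, so $N\Gamma$ is trivial modulo $p^2$ for some $N\geq1$. On the kernel of reduction modulo $p^2$, the logarithm of the formal group is an injective homomorphism to $\cO^e$ that commutes with evaluation at integral values of $z$. Put $\lambda_\gamma=\log(N\gamma)$. Then $\lambda_\gamma=0$ only if $\gamma$ is torsion.

The $\bQ_p$-span $W$ of the $\lambda_\gamma$ has finite dimension. The reduction of $W\cap\cO^e$ modulo $p$ is therefore a finite subset of $\mathbb{F}_p[z]^e$. Choose a point of $\bar{\mathbb{F}}_p^{\,d}$ at which no nonzero member of this subset vanishes, and lift it to a tuple $\zeta$ of algebraic integers. Every nonzero $w\in W$ has a scalar multiple in $\cO^e$ with nonzero reduction, so $w(\zeta)\neq0$.

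The point $c=\iota(\zeta)$ is algebraic over $R$, because $t(c)=p^2\zeta$. We may thus regard it as a point of $\bX$. If $\gamma(c)=0$, then $\lambda_\gamma(\zeta)=0$. So $\gamma$ is torsion, and hence $\gamma=0$.
\end{proof}

Suppose now that $k=\bar\bQ$, that $\dim\bX=d$, and that $\pi:\bX\to\bP^d$ is dominant. For $E\subset\bX$ and $h\geq3$, let $E(h)$ be the set of points of $\pi(E)\cap\bP^d(\bQ)$ of height at most $h$. A hypersurface of degree $\delta$ in $\bP^d$ contains $O(\delta h^d)$ rational points of height at most $h$, and at most $\delta$ points if $d=1$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item Let $\cG$ be $\Gm$, an elliptic scheme, or an extension of an elliptic scheme by $\Gm$. If $E=\bX\setminus\cB(\bX,\Gamma)$, then $E(h)$ lies on a hypersurface of degree $O((\log h)^\kappa)$ for some $\kappa$.
\item Let $b\in k[\bX]\setminus\bZ$ and $E=\{c\mid b(c)\in\bZ\}$. Then $\#E(h)=O(h^{d+1/2}\log h)$, and $\#E(h)=O(h)$ if $d=1$.
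\end{enumerate}
\end{lemma}

\begin{proof}
Removing a hypersurface, we may assume that $\pi$ is finite over an affine open subset of $\bP^d$.

(1) For an extension, specialization is injective on $\Gamma$ if it is injective on $\Gamma\cap\Gm(\bX)$ and on the image of $\Gamma$ in the elliptic scheme. So it suffices to treat the first two cases. We use Masser's theorem \cite{Ma}, proved there for abelian varieties and for $\Gm$. It states that the points of $E$ of bounded degree and logarithmic height at most $l\geq1$ are zeros of a polynomial of degree $O(l^\kappa)$ that does not vanish identically on $\bX$. The points above $E(h)$ have bounded degree and logarithmic height $O(\log h)$. The norm of Masser's polynomial under $\pi$ defines the required hypersurface.

(2) If $b$ is constant, then $E$ is empty. If $b$ has degree at least two over $\bQ(\bP^d)$, then $E(h)$ lies in a fixed thin set, and both estimates are the standard ones for thin sets \cite[\S\S9.7, 13.1]{S2}. Otherwise $b=f_1/f_0$ for coprime integral forms of the same degree $e\geq1$. We must count primitive vectors $t=(t_0,\dots,t_d)$ with $|t_i|\leq h$ and $f_0(t)\mid f_1(t)$.

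If $d=1$, then $f_0(t)$ divides the resultant of $f_0$ and $f_1$. It takes finitely many values, each $O(h)$ times. For general $d$, change coordinates so that $f_0$ contains $t_0^e$. The ideal $(f_0,f_1)$ contains some nonzero $g\in\bZ[t_1,\dots,t_d]$, and $f_0(t)$ divides $g(t_1,\dots,t_d)$. For each $(t_1,\dots,t_d)$ with $g\neq0$, the divisor bound leaves $O(h^\varepsilon)$ values of $t_0$. The vectors with $g=0$ number $O(h^d)$. The total is $O(h^{d+\varepsilon})$.
\end{proof}

\section{Algebraic groups and torsors under specialization}\label{sec:groups}

Let $F$ be the function field of a difference curve over $k$. Every positive power of $\sigma$ has field of constants $k$. A \emph{$\sigma$-torsor} under a linear algebraic group $G$ is a right $G$-torsor $Z$ over $F$, together with an extension of $\sigma$ to $F[Z]$ that commutes with $G$. It induces a finite surjective map $\Phi:Z\to Z$ of schemes. A closed subset $Y\subset Z$ is \emph{stable} if $\Phi(Y)\subset Y$. It is \emph{minimal} if it is minimal among the nonempty stable closed subsets.

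A matrix $A\in\GL_n(F)$ makes $\GL_{n,F}$ a $\sigma$-torsor by $\sigma(X)=AX$, where $X$ is the matrix of coordinates. For $G\subset\GL_n$, a $G$-torsor $Z\subset\GL_{n,F}$ is stable exactly when $AZ=Z^\sigma$. By Hilbert's Theorem 90, every $\sigma$-torsor under $G$ arises in this way. A \emph{stable line} of $B\in\GL_m(F)$ is a line $Fy\subset F^m$ with $By\in F\sigma(y)$.

We use the following standard facts. For (P1)--(P3) see \cite[Chapters 1, 2]{PS}, and for (P4) see \cite[\S2]{CHS}.
\begin{itemize}
\item[(P1)] A minimal subset $Y$ of a $\sigma$-torsor $Z$ under $G$ is a $\sigma$-torsor under its stabilizer $H\subset G$. Its irreducible components are permuted cyclically by $\Phi$. The other minimal subsets are the $Yg$ with $g\in G(k)$. We call $H$ the Galois group of $Z$. For $Z=\GL_{n,F}$, the ring $F[Y]$ is a Picard--Vessiot ring and $H$ is the usual Galois group of $A$.
\item[(P2)] A homomorphism $G\to G'$ maps the Galois group of $Z$ onto that of $Z\times^GG'$. The Galois group of $\operatorname{diag}(a_1,\dots,a_\nu)$ is the annihilator of $\Lambda(a)$ in $\Gm^\nu$.
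\item[(P3)] Let $Y\subset\GL_{n,F}$ be minimal for $A$, with stabilizer $H$. Let $z\in Y(\bar F)$, and let $\rho$ be a representation of $\GL_n$. Then $L\mapsto\rho(z)L$ is a bijection from the $H$-invariant lines to the stable lines of $\rho(A)$.
\item[(P4)] A minimal $\sigma$-torsor remains minimal when $k$ is replaced by an algebraically closed extension.
\end{itemize}
The references assume that $\sigma$ is bijective. In type (M) one applies them over the inversive closure $\bigcup_j\sigma^{-j}(F)$. This changes neither the submodules of a difference module nor, consequently, the stable ideals. Indeed, a submodule over the inversive closure is defined over some $\sigma^{-j}(F)$. It equals its image under the $j$-th power of the semilinear operator, and so it is defined over $F$.

Return to the family \eqref{eq:main}, and fix a minimal subset $Z\subset\GL_{n,K(C)}$ with stabilizer $G$. After refining, $C$ extends to a smooth projective family of irreducible curves and $\phi$ to an endomorphism of constant degree. Also $G$ extends to a smooth group scheme, and $Z_c$ is a $G_c$-torsor over $k(C_c)$ with $A_cZ_c=Z_c^\sigma$. If $\phi_c$ has infinite order, we define $H_c\subset G_c$ as the Galois group of $Z_c$. Thus $c$ is good exactly when $\phi_c$ has infinite order and $Z_c$ is minimal. We quote \cite[Propositions 3.2, 3.5 and Lemma 3.4]{F1}.

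\begin{lemma}\label{lem:chars}
Let $\chi_1,\dots,\chi_\nu$ be a basis of the character group of $G^\circ$. After refining $\bX$, for every $c$ we have $(G^\circ)_c=G_c^\circ$, the $\chi_{i,c}$ form a basis of the character group of $G_c^\circ$, and their common kernel is generated by unipotent elements.
\end{lemma}

We also need a uniform version of Chevalley's theorem.

\begin{lemma}\label{lem:chev}
There is a representation $\rho:\GL_n\to\GL(W)$, defined over $\bQ$, with the following property. Every closed subgroup $H\subset\GL_n(k)$ leaves invariant a line $L\subset W\otimes k$ such that all unipotent elements stabilizing $L$ lie in $H$.
\end{lemma}

\begin{proof}
By a theorem of Hrushovski \cite[Corollary 3.7]{Hr}, in the form given in \cite[Theorem 3.1, Lemma 5.2]{AMP}, $H$ is contained in a closed subgroup $\tilde H$ that has the same unipotent elements and is defined by polynomials of degree at most $(4n)^{3n^2}$. Let $\GL_n$ act by right translation on the space $W_0$ of polynomials in $X$ of at most this degree. The subspace $I$ of those vanishing on $\tilde H$ has stabilizer $\tilde H$. Take $W=\bigwedge W_0$ and $L=\bigwedge^{\dim I}I$.
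\end{proof}

\section{Difference equations under specialization}\label{sec:eq}

In this section $(C,\phi)$ is a difference curve over $K$. In types (S), (Q), (E), let $T\subset C$ be $\Ga$, $\Gm$, $C$ respectively, so that $\phi$ is translation by a point $\tau\in T(K)$. We write $T$ additively, except in explicit computations with $\tau=q$.

\begin{convention}
A statement holds \emph{for nonresonant $c$} if one can refine $\bX$ and choose finitely many $b_i\in T(\bX)\setminus\bZ\tau$ so that it holds at all points that are nonresonant for these data. In type (M) this means at all points of a refinement.
\end{convention}

Finitely many such statements hold simultaneously. We refine without comment so that finitely many given points of $C$ become disjoint sections, given nonzero constants become units, and given functions, divisors and identities specialize. For any fixed $b\in T(K)$, we have for nonresonant $c$ and all $m\in\bZ$
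\begin{equation}\label{eq:nonres}
b(c)=m\tau(c)\iff b=m\tau .
\end{equation}
Indeed, if $b\notin\bZ\tau$ we add $b$ to the list. Otherwise we use that $\tau(c)$ has infinite order.

\subsection{Stable lines}

For a nonzero vector $y$ of rational functions on a curve, put $\dv(y)=\sum_P\min_i\ord_P(y_i)\,P$. The \emph{degree} of the line spanned by $y$ is $\deg y=-\deg\dv(y)$. In types (S) and (Q) the argument below follows the algorithms of \cite{Pe} and \cite{APP}. For a related use of divisors in type (E), see \cite{DR}.

\begin{proposition}\label{prop:degree}
Let $B\in\GL_m(K(C))$. There is an integer $\mu$ such that, for nonresonant $c$, every stable line of $B_c$ has degree at most $\mu$.
\end{proposition}

\begin{proof}
Let $\Delta\geq0$ be a divisor bounding the poles of the entries of $B$ and $B^{-1}$. Suppose that $B_cy=f\sigma(y)$ with $y\neq0$. The divisor $\dv(B_cy)-\dv(y)$ lies between $-\Delta_c$ and $\Delta_c$. Hence
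\begin{equation}\label{eq:div}
\dv(f)+\phi_c^*\dv(y)-\dv(y)=\Theta_c
\end{equation}
for one of the finitely many divisors $\Theta$ on $C$ with $-\Delta\leq\Theta\leq\Delta$. It suffices to treat each $\Theta$ separately.

In type (M), taking degrees in \eqref{eq:div} gives $(\deg\phi-1)\deg y\leq\deg\Delta$.

In type (E), let $b\in T(K)$ be the sum of the points of $\Theta$, with multiplicities. Summing the points in \eqref{eq:div} gives $(\deg y)\tau(c)=b(c)$. By \eqref{eq:nonres}, at most one value of $\deg y$ is possible, and it does not depend on $c$.

In types (S) and (Q), take for the $y_i$ polynomials without common factor. Then $\dv(y)=-(\deg y)\infty$ is invariant, so $\dv(f)=\Theta_c$. Dividing $B$ by a function with divisor $\Theta$, we may assume that $f$ is a constant $\beta\in k^*$. Then $\beta^j\sigma^j(y)=(B_{[j]})_c\,y$ for all $j\geq0$. For each $i$, the $i$-th rows of $B_{[0]},\dots,B_{[m]}$ are linearly dependent over $K(x)$. This gives a nonzero polynomial $\cL_i(x,U)=\sum_ja_{ij}(x)U^j\in K[x,U]$, independent of $c$, $\beta$ and $y$, such that
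\begin{equation}\label{eq:scalar}
\sum_ja_{ij,c}(x)\,\beta^j\sigma^j(y_i)=0 .
\end{equation}
Let $p_i^+(U)$ and $p_i^-(U)$ be the coefficients of the highest and the lowest power of $x$ in $\cL_i$. After refining, their leading coefficients and their nonzero roots are units of $k[\bX]$. Fix $i$ with $\deg y_i=\deg y$.

In type (Q), the highest term of \eqref{eq:scalar} gives $p^+_{i,c}(\beta q(c)^{\deg y})=0$. There is also an index $j$ with $y_j(0)\neq0$, and the lowest term of its equation gives $p^-_{j,c}(\beta)=0$. Therefore $q(c)^{\deg y}=(\alpha^+/\alpha^-)(c)$ for nonzero roots $\alpha^+$ of $p_i^+$ and $\alpha^-$ of $p_j^-$. We apply \eqref{eq:nonres} to these finitely many quotients.

In type (S), the highest term of \eqref{eq:scalar} gives $p^+_{i,c}(\beta)=0$. So $\beta=\alpha(c)$ for a nonzero root $\alpha$ of $p_i^+$. For each such $\alpha$ write
\[
\sum_ja_{ij}(x)\alpha^j\sigma^j=\sum_lg_l(x)(\sigma-1)^l,\qquad \omega=\max_l(\deg g_l-l).
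\]
With $\mathrm{lc}$ denoting the leading coefficient, form the nonzero polynomial
\[
I(z)=\sum_{\deg g_l-l=\omega}\mathrm{lc}(g_l)\,z(z-1)\cdots(z-l+1).
\]
Refine so that the leading coefficients of the nonzero $g_l$ are units and the roots of $I$ lie in $k[\bX]$. The coefficient of $x^{\omega+\deg y}$ in \eqref{eq:scalar} shows that $I_c(\deg y)=0$. Hence $\deg y=b(c)$ for a root $b$ of $I$, and \eqref{eq:nonres} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:lines}
Let $B\in\GL_m(K(C))$, and let $\xi$ be an $m\times m$ matrix over $K$ that preserves every stable line of $B$. Then, for nonresonant $c$, the matrix $\xi_c$ preserves every stable line of $B_c$.
\end{corollary}

\begin{proof}
Let $g$ be the genus of $C$, let $P\in C(K)$, and put $D=(\mu+g)P$. By Riemann--Roch, a line of degree at most $\mu$ has a generator $y$ with entries in $H^0(C_c,\cO(D_c))$. After refining, a basis of $H^0(C,\cO(D))$ specializes to a basis of this space for every $c$.

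Consider the conditions $\sigma(y)\wedge By=0$ and $\xi y\wedge y\neq0$. Expand them in a basis of a larger Riemann--Roch space, again chosen to specialize to a basis. They become polynomial equations and inequations in the coordinates of $y$, with coefficients in $k[\bX]$, that commute with specialization. By hypothesis they have no solution over $K$. By Chevalley's constructibility theorem they have none at any point of a dense open subset of $\bX$.
\end{proof}

\subsection{Equations of order one}

\begin{proposition}\label{prop:rankone}
Let $a\in(K(C)^*)^\nu$ satisfy $\Lambda(a)=0$. There are $J$ and independent sections $u_1,\dots,u_s$, as in Theorem~\ref{th:main}{\rm(b)}, such that for nonresonant $c$
\[
\rank\Lambda(a_c)=s-\rank\langle u_1(c),\dots,u_s(c)\rangle .
\]
\end{proposition}

\begin{proof}
Put $\delta=\phi^*-1$ on $\Div(C)$ and
\[
\Lambda_1(a)=\{m\in\bZ^\nu\mid \dv(a^m)\in\delta\Div(C)\}\supset\Lambda(a).
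\]
Let $S$ be the set of zeros and poles of the $a_i$. We first show that $\Lambda_1(a_c)=\Lambda_1(a)$ for nonresonant $c$.

If $\phi$ is an automorphism, a divisor lies in the image of $\delta$ exactly when its coefficients add up to zero on every orbit. The points outside $T$ are fixed. Apply \eqref{eq:nonres} to the differences of the points of $S\cap T$. It shows that specialization preserves the partition of $S$ into orbits, and the claim follows.

In type (M), put $e=\deg\phi$, and call a finite set $\Sigma\subset C$ \emph{admissible} if $\phi^{-1}(\Sigma)\subset\Sigma\cup S$. If $\delta D$ is supported on $S$, then the support of $D$ is admissible. The ramification divisor of $\phi$ has degree at most $2(e-1)$, so an admissible set satisfies
\[
e|\Sigma|-2(e-1)\leq|\phi^{-1}(\Sigma)|\leq|\Sigma|+|S|.
\]
Thus $|\Sigma|\leq|S|+2$, and the same bound holds in every fibre. Unions of admissible sets are admissible, so there is a largest one, $\Sigma$. For each $j\leq|S|+2$, the existence of an admissible set with $j$ elements is a constructible condition on the fibre. After refining, $\Sigma_c$ is therefore the largest admissible set in $C_c$. Both lattices are then computed from the same integer matrix $\delta:\bZ^\Sigma\to\bZ^{\Sigma\cup S}$. This proves the claim.

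Let $m_1,\dots,m_s$ be a basis of a subgroup of finite index in $\Lambda_1(a)$. Put $f_j=a^{m_j}$ and write $\dv(f_j)=\delta D_j$. By the claim, $\rank\Lambda(a_c)=\rank\Lambda(f_c)$. We may assume that $\deg D_j=0$. In types (S) and (Q) we add a multiple of $\infty$. In type (M) it follows from $\deg\delta D_j=0$. In type (E), summing the points of $\delta D_j$ gives $(\deg D_j)\tau=0$.

Suppose that the type is not (E). If $C$ has genus one, then $\phi^*$ has degree at least two on $\Pic^0(C)$, so $\phi^*-1$ has finite kernel. This kernel contains the class of $D_j$. In either genus, after replacing the $m_j$ by multiples, we thus have $D_j=\dv(y_j)$ for some $y_j$. Hence
\[
f_j=u_j\,\sigma(y_j)/y_j,\qquad u_j\in K^*.
\]
If $\sigma(y)/y$ is constant, then $y$ is constant in types (S) and (M), and $y$ is a monomial in type (Q). So in types (S) and (M), $\Lambda(f_c)$ is the lattice of multiplicative relations among the $u_j(c)$. In type (Q) we append $q$ to the list of the $u_j$. Since $q(c)$ has infinite order, the lattice of relations of the longer list projects isomorphically onto $\Lambda(f_c)$.

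In type (E), choose $P\in C(K)$ such that neither $P$ nor $\phi(P)$ is in the support of any $D_j$. Let $J$ be the generalized Jacobian of $C$ with modulus the divisor $(P)+(\phi(P))$. It is an extension of $\Pic^0(C)$ by $\Gm$, and it spreads out over a refinement. Its points are represented by pairs $(D,w)$, where $D$ is a divisor of degree zero prime to the modulus and $w$ is a nonzero constant. The pairs representing zero are those of the form
\[
\bigl(\dv(y),\ y(\phi(P))/y(P)\bigr).
\]
Put $u_j=(D_j,f_j(P))$. As $\phi_c$ has no finite orbit, $\delta$ is injective on $\Div(C_c)$. So $f_c^{\,m}=\sigma(y)/y$ holds exactly when $\dv(y)=\sum_jm^{(j)}D_{j,c}$ and the two sides agree at $P(c)$, where $m=(m^{(1)},\dots,m^{(s)})$. Such a $y$ exists exactly when $\sum_jm^{(j)}u_j(c)=0$. Again $\Lambda(f_c)$ is the lattice of relations among the $u_j(c)$.

This proves the formula in all types. The same computation over $K$, where $\Lambda(f)=0$, shows that the $u_j$ are independent.
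\end{proof}

\section{Difference Galois groups under specialization}\label{sec:galois}

\subsection{Proof of Theorem~\ref{th:main}}

Put $F=K(C)$. We begin with the connected case.

\begin{proof}[Proof when $G$ is connected]
The field $F$ is $C_1$. By Steinberg's theorem \cite[III.2.3]{S1}, every torsor under a connected linear group over $F$ is trivial. So $Z=gG_F$ with $g\in\GL_n(F)$. Replacing $A$ by $\sigma(g)^{-1}Ag$, which is compatible with specialization on a refinement, we may assume that $Z=G_F$ and $A\in G(F)$.

Let $\rho$ be as in Lemma~\ref{lem:chev}. By (P3) with $z=1$, every stable line of $\rho(A)$ is invariant under $\Lie G$. Apply Corollary~\ref{cor:lines} to $\rho(A)$ and the images under $d\rho$ of a basis of $\Lie G$. For nonresonant $c$, every stable line of $\rho(A_c)$ is then invariant under $\Lie G_c$, and hence under the connected group $G_c$.

Let $Y\subset Z_c$ be minimal with stabilizer $H_c$. Let $L$ be the line attached to $H_c$ by Lemma~\ref{lem:chev}, and let $z$ be a geometric point of $Y$. By (P3), $\rho(z)L$ is a stable line of $\rho(A_c)$, so it is $G_c$-invariant. Since $z$ is a point of $G_c$, the line $L$ is $G_c$-invariant. Thus $H_c$ contains all unipotent elements of $G_c$, which is (1).

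Let $\chi=(\chi_1,\dots,\chi_\nu):G\to\Gm^\nu$ be as in Lemma~\ref{lem:chars}, and put $a=\chi(A)$. As $\chi$ is surjective, (P2) gives $\Lambda(a)=0$. The map $\chi_c$ is surjective too, and by (1) its kernel lies in $H_c$. By (P2) again,
\[
\dim G_c-\dim H_c=\nu-\dim\chi_c(H_c)=\rank\Lambda(a_c).
\]
Proposition~\ref{prop:rankone} now gives (2). Assertion (3) follows because $G_c$ is connected. If $\nu=0$, the display shows that every nonresonant point is good.
\end{proof}

\begin{proof}[Proof in general]
Let $Z^0,\dots,Z^{\ell-1}$ be the components of $Z$. They are disjoint and are permuted cyclically by $\Phi$, and $Z^0$ is minimal for $\Phi^\ell$. The quotient $Z^0/G^\circ$ is the spectrum of a finite extension $K(C')$ of $F$. On this field $\sigma^\ell$ is induced by an endomorphism $\phi'$ of $C'$ lifting $\phi^\ell$. Thus $Z^0$ is a minimal $G^\circ$-torsor for the matrix $A_{[\ell]}$ over the difference curve $(C',\phi')$.

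This curve has the same type as $(C,\phi)$. Indeed, $\deg\phi'=(\deg\phi)^\ell$. If $\phi$ is an automorphism, the branch locus of $C'\to C$ is finite and $\phi^\ell$-invariant, so it consists of periodic points. The covering is then trivial in type (S), of the form $x\mapsto x^N$ in type (Q), and \'etale in type (E).

Refine so that all of this specializes, and take the data given by the connected case for $Z^0$. Let $c$ be nonresonant. Then $\phi'_c$ has infinite order, and so does $\phi_c$. Let $Y^0\subset Z_c^0$ be minimal for $\Phi_c^\ell$, with stabilizer $H'_c\subset G_c^\circ$, and put
\[
Y=\bigcup_{j=0}^{\ell-1}\Phi_c^j(Y^0).
\]
A nonempty stable closed subset of $Y$ meets $Z_c^0$ in a nonempty $\Phi_c^\ell$-stable subset of $Y^0$. It therefore contains $Y^0$ and equals $Y$. So $Y$ is minimal. Its stabilizer $H_c$ contains $H'_c$ and has the same dimension. Moreover $Y=Z_c$ if and only if $Y^0=Z_c^0$. Since all unipotent elements of $G_c$ lie in $G_c^\circ$, every assertion follows from the connected case.
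\end{proof}

\begin{example}\label{ex:sharp}
Let $b_1,\dots,b_r\in k[\bX]\setminus\bZ$, and let $u_1,\dots,u_s$ be multiplicatively independent units of $k[\bX]$. With $\sigma(x)=x+1$, consider
\[
\sigma(y_j)=u_jy_j\quad(1\leq j\leq s),\qquad
\sigma(w_i)=w_i+\frac1{x^i}-\frac1{(x+b_i)^i}\quad(1\leq i\leq r).
\]
A proper rational function has the form $\sigma(y)-y$ exactly when, for each $i$, the coefficients of its partial fractions of order $i$ add up to zero on every coset of $\bZ$. It follows that $G=\Gm^s\times\Ga^r$. It also follows that $c$ is good if and only if no $b_i(c)$ is an integer and the $u_j(c)$ are independent. So in type (S), every set singled out by Theorem~\ref{th:main} is exactly the set of good points of some family.
\end{example}

\subsection{Proof of Theorem~\ref{th:size}}

\begin{proof}
Put $\Gamma_1=\langle\tau,b_1,\dots,b_r\rangle\subset T(\bX)$ and $\Gamma_2=\langle u_1,\dots,u_s\rangle\subset J(\bX)$. In type (M), take $T$ and $\Gamma_1$ trivial. By Theorem~\ref{th:main}, every point of
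\[
\cB(\bX,\Gamma_1)\cap\cB(\bX,\Gamma_2)=\cB(\bX,\Gamma_1\times\Gamma_2)
\]
is good. Proposition~\ref{prop:dense} for $T\times J$ gives (1). In type (S) this intersection is a basic open set in the sense of \cite{F1}.

For (2), the points of $\bP^d$ outside the image of the refinement lie on a fixed hypersurface. In types (Q), (E), (M), apply Lemma~\ref{lem:count}(1) to $\Gamma_1$ and $\Gamma_2$. In type (S), apply Lemma~\ref{lem:count}(1) to $\Gamma_2$ and Lemma~\ref{lem:count}(2) to each $b_i$.
\end{proof}

\section{An application}\label{sec:app}

In this section $(C,\phi)$ is a difference curve over $k$ and $F=k(C)$. The reduction to minimal kernels below is modelled on the differential case \cite{Ko}. Curves through generators of a group are used in \cite[Chapter 3]{PS} and \cite{F2}, and the latter also combines them with invariant lines.

\begin{theorem}\label{th:embedding}
Let $G$ be a linear algebraic group over $k$ and $N$ a connected closed normal subgroup. For every minimal $\sigma$-torsor $\bar Z$ under $G/N$, there is a minimal $\sigma$-torsor $Z$ under $G$ with $Z/N\cong\bar Z$.
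\end{theorem}

\begin{proof}
By induction on $\dim N$, we may assume that $N$ is minimal among the nontrivial connected closed normal subgroups of $G$. Then $N$ is a vector group, a torus, or semisimple.

\smallskip
\emph{Lifting $\bar Z$.} Since $F$ is $C_1$, the map $H^1(F,G)\to H^1(F,G/N)$ is surjective \cite[III.2.4]{S1}. Choose a $G$-torsor $Z$ with $Z/N\cong\bar Z$, and embed $G\subset\GL_n$ and $Z\subset\GL_{n,F}$. The group $\cN=zNz^{-1}$ does not depend on $z\in Z(\bar F)$, and it is an $F$-form of $N$. The matrices $A$ with $AZ=Z^\sigma$ that induce the given isomorphism $\bar Z\to\bar Z^\sigma$ form a right $\cN$-torsor. By Steinberg's theorem it has an $F$-point $A_0$. For each $\beta\in\cN(F)$, the matrix $A_0\beta$ makes $Z$ a $\sigma$-torsor with quotient $\bar Z$.

Let $k_1=\bar F$, regarded as a field of constants, and let $K=\overline{k_1(t)}$ with $t$ transcendental. It suffices to find $\beta\in\cN(K(C))$ such that $Z$ is minimal over $K(C)$ for $A_0\beta$. Indeed, we may then regard $\beta$ as a family over a variety $\bX$, with $C,\phi,Z,G$ constant. Theorem~\ref{th:size}(1) gives a specialization $\beta_c\in\cN(F)$ for which $Z$ is still minimal.

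For any $\beta\in\cN(K(C))$, let $Y$ be a minimal subset of $Z_{K(C)}$ and $H\subset G_K$ its stabilizer. By (P2) and (P4), $HN_K=G_K$. We must choose $\beta$ so that $N_K\subset H$.

\smallskip
\emph{Regularity along an orbit.} Let $v_0\in C(k_1)$ be the generic point, and choose points $v_j$, $j\in\bZ$, with $\phi(v_j)=v_{j+1}$. They are distinct and none is defined over $k$. So $\phi$ is \'etale at each of them, and everything defined over $F$ is regular there. Our $\beta$ will be regular, as a map to $\cN$, at all $v_j$ with $j\neq0$.

Let $y$ be a rational section of a bundle associated with $Z$, satisfying $\sigma(y)=A_0\beta y$. For $j\neq0$ this equation shows that $y$ is regular at $v_j$ if and only if it is regular at $v_{j+1}$. Moreover $y$ is regular at all but finitely many $v_j$. Coming from $j=-\infty$ we see that $y$ is regular at $v_0$, and coming from $j=+\infty$ that it is regular at $v_1$. Since $\beta y=A_0^{-1}\sigma(y)$, we conclude:
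\begin{equation}\label{eq:reg}
\text{both $y$ and $\beta y$ are regular at $v_0$.}
\end{equation}
By Riemann--Roch there is a function $\theta\in k_1(C)$ whose only pole is $v_0$.

\smallskip
\emph{The case where $N$ is commutative.} We choose $\beta$ that is regular at the $v_j$ with $j\neq0$ but not at $v_0$. If $N$ is a vector group, take $\beta=\exp(\theta\xi)$ with $0\neq\xi\in\Lie\cN$ defined over $F$. If $N$ is a torus, let $k(C_1)/F$ be a finite Galois extension splitting $\cN$, with group $\Pi$, and let $\lambda$ be a nontrivial cocharacter of $\cN$ over $k(C_1)$. Choose $v'\in C_1(k_1)$ above $v_0$ and $\theta'\in k_1(C_1)$ whose only pole is $v'$. Put
\[
\beta=\prod_{g\in\Pi}g\bigl(\lambda(t+\theta')\bigr).
\]
The function $t+\theta'$ is a unit at every $k_1$-point other than $v'$, and $\Pi$ acts freely on the points above $v_0$. So all factors are regular above $v_j$ for $j\neq0$, and exactly one factor fails to be regular at $v'$.

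The group $N'=H\cap N_K$ is normalized by $H$ and by $N_K$, so it is normal in $G_K$. Suppose that $N'\neq N_K$. Subtori of $N_K$ are defined over $k$, and simple $G$-modules remain simple over $K$. The minimality of $N$ therefore forces $N'$ to be finite. As $G_K/H\cong N_K/N'$, the bundle $Z/H$ is a torsor under $\cN/\cN'$, where $\cN'$ is the form of $N'$ in $\cN$. The subset $Y$ defines a rational section $y$ of this bundle with $\sigma(y)=A_0\beta y$. By \eqref{eq:reg}, the image of $\beta$ in $\cN/\cN'$ is regular at $v_0$. Since $\cN\to\cN/\cN'$ is finite, $\beta$ is regular at $v_0$. This is a contradiction.

\smallskip
\emph{The case where $N$ is semisimple.} By Steinberg's theorem $\cN$ is quasi-split, so it has two opposite Borel subgroups defined over $F$. Bases of the Lie algebras of their unipotent radicals give nilpotent matrices $\xi_1,\dots,\xi_r$ over $F$ that generate $\Lie\cN$. Choose $p_i\in\bQ[w]$ with $p_i(j)=\delta_{ij}$ for $0\leq j\leq r$, and put
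\[
B(w)=\prod_{i=1}^r\exp(p_i(w)\xi_i),\qquad \beta=B(t\theta).
\]
Then $B(0)=1$ and $B(i)=\exp(\xi_i)$ for $1\leq i\leq r$.

Suppose that $N_K\not\subset H$. By Chevalley's theorem, $H$ is the stabilizer of a line in a representation of $G_K$. Embedding this representation in a sum of copies of $K[G]$, we may take it to be $W\otimes K$ for a $G$-module $W$ over $k$. Write $W=W^N\oplus W'$ as a $G$-module. The line does not lie in $W^N\otimes K$, so it projects onto an $H$-invariant line in $W'\otimes K$. Together with $Y$, this line defines a rational section $y$ of $\bP(Z\times^GW')$ with $\sigma(y)=A_0\beta y$. Since $N$ has no nontrivial character, it has no invariant line in $W'$, even after extension of scalars.

The section $y$ is defined over a finite extension $k_1(V)$ of $k_1(t)$, where $V$ is a smooth projective curve over $k_1$. Let $o\in V$ be a zero of $t$. We view $y$ as a rational section of a projective bundle on an open subset of the smooth surface $C_{k_1}\times V$. It is regular outside finitely many points. Also $\beta$ is regular at $(v_j,o)$ for $j\neq0$, and $\phi\times\mathrm{id}$ is \'etale at all the points $(v_j,o)$. The argument for \eqref{eq:reg} therefore shows that $y$ and $y'=\beta y$ are regular at $(v_0,o)$.

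For $w\in\{0,\dots,r\}$, the curve $t=w/\theta$ passes through $(v_0,o)$. None of its branches at that point is $\{v_0\}\times V$, and along them $\beta=B(w)$. Restricting $y'=\beta y$ to a branch gives
\[
y'(v_0,o)=B(w)|_{v_0}\cdot y(v_0,o)\qquad(w=0,\dots,r).
\]
Comparing with $w=0$, we see that the line $y(v_0,o)$ is invariant under every $\exp(\xi_i)|_{v_0}$. These elements generate a Zariski dense subgroup of the fibre of $\cN$ at $v_0$. Hence $N$ has an invariant line in $W'\otimes k_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inverse}]
If $G$ is a Galois group, then so is $G/G^\circ$, by (P2). The converse is Theorem~\ref{th:embedding} with $N=G^\circ$.

It remains to list the finite groups $G$ that occur in the four cases. Let $U$ be $\mathbb{A}^1$, $\Gm$, $C$, $\Gm$ respectively. Then $\phi:U\to U$ is finite \'etale, and no nonempty finite set $\Sigma\subset U$ satisfies $\phi^{-1}(\Sigma)=\Sigma$. A $\sigma$-torsor under $G$ is a possibly disconnected $G$-covering of $C$, with an isomorphism to its pullback by $\phi$. Its branch locus $\Sigma$ in $U$ satisfies $\phi^{-1}(\Sigma)=\Sigma$, so it is empty.

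Such torsors are therefore given by a continuous homomorphism $\psi:\pi_1(U)\to G$ and an element $b\in G$ with
\[
b\,\psi(\gamma)\,b^{-1}=\psi(\phi_*\gamma)\qquad(\gamma\in\pi_1(U)).
\]
The torsor is minimal exactly when $\Phi$ permutes its components transitively, that is, when $b$ and the image of $\psi$ generate $G$. The group $\pi_1(U)$ is $1$, $\hat\bZ$, $\hat\bZ^2$, $\hat\bZ$ respectively. The map $\phi_*$ is the identity in the first three cases and multiplication by $e$ in the last. This gives the stated list.
\end{proof}

\end{document}
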